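# Deterministic Connectivity in Multi-Pass Dynamic Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

How much memory does a deterministic algorithm need to decide connectivity under arbitrary edge insertions and deletions, if it may read the stream more than once? For $n$-vertex multigraphs with polynomially bounded multiplicities, we show that the answer for two passes is $\widetilde\Theta(n^{3/2})$ bits. To our knowledge, no subquadratic two-pass algorithm was known, even for simple graphs.

More generally, we compute the connected components in $p$ passes and $\widetilde O(n^{1+1/p})$ bits, for every $p$ and for streams of any length. We also prove that $n^{1+\Omega(1/p)}$ bits are necessary for every fixed $p$. Neither lower bound requires the algorithm to output an edge.

The algorithm uses a linear sketch that confines all empty cuts to a subspace of small dimension. It also gives $r$-message protocols with $\widetilde O(n^{1+1/r})$ bits for the edge-deletion problem of Khanna, Putterman and Sudan.

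## 1 Introduction

### 1.1 Background

With randomness, one pass and $\widetilde O(n)$ bits suffice for connectivity in dynamic streams [AGM12]. Much less is known about deterministic algorithms.

Khanna, Putterman and Sudan [KPS26] and Parter and Tzalik [PT26] recently showed that a graph has an $\widetilde O(n^{7/4})$-bit summary that determines its connectivity after any valid set of deletions. They also showed that $\widetilde\Omega(n^{3/2})$ bits are needed. The first paper derives a subquadratic one-pass algorithm when each edge is updated at most $n^{1/3-\Omega(1)}$ times. These summaries are nonlinear and do not survive arbitrarily long streams.

For unrestricted streams, the best previous algorithm is due to Assadi, Chakrabarty and Khanna [ACK21]. It finds a spanning forest in $O(r)$ passes and $\widetilde O(n^{1+1/r})$ bits. It alternates several passes of searching for edges with contraction, so it gives nothing for very few passes. This leaves a basic question:

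> *How many passes make deterministic connectivity subquadratic on every dynamic stream, and what does each further pass buy?*

### 1.2 Our Results

Throughout, the final graph may have polynomially bounded edge multiplicities. Our first result settles the case of two passes.

**Theorem 1.1.** *The deterministic two-pass space complexity of deciding connectivity is $\widetilde\Theta(n^{3/2})$ bits. The same holds for reporting the connected components.*

The algorithm extends to every number of passes.

**Theorem 1.2.** *For every $p\ge2$, the connected components can be computed deterministically in $p$ passes and $\widetilde O(n^{1+1/p})$ bits. The hidden factor does not depend on $p$.*

Each pass computes a linear sketch chosen from the results of earlier passes. This gives an upper bound for the multi-round problem raised in [KPS26, Open Question 5].

**Corollary 1.3.** *If Alice holds $G_A$ and Bob holds $G_B\subseteq G_A$, then $r\ge2$ deterministic messages of total length $\widetilde O(n^{1+1/r})$ determine the components of $G_A-G_B$.*

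The dependence on $p$ in Theorem 1.2 has the right form.

**Theorem 1.4.** *For every fixed $p$, reporting the connected components deterministically in $p$ passes requires $\Omega(n^{1+1/(40p)})$ bits.*

There are three limitations. The algorithms are uniform but use exponential time between passes. The lower bounds use parallel edges and streams of unbounded length, and they do not apply to two-party communication. Finally, we do not narrow the one-way gap between $n^{3/2}$ and $n^{7/4}$.

### 1.3 Related Work

**Query lower bounds.** For spanning forests, [ACK21] proves an $\widetilde\Omega(n^{1+1/r})$ bound for $r$ rounds of OR queries and leaves linear queries open. Theorem 1.4 gives $n^{1+\Omega(1/r)}$ for linear queries with polynomially bounded integer coefficients, even when only the components are required.

**Streaming and linear sketches.** Our lower bounds begin by linearizing the algorithm, following Ganguly [Gan08], Li, Nguyen and Woodruff [LNW14], and Ai, Hu, Li and Woodruff [AHLW16]. We include a proof of the version we need.

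**Other deterministic models.** Cheung et al. [CHHLT26] determine the one-pass complexity of spanning forests when the number of deletions is bounded. Robinson and Tan [RT26] and Holm and Lolck [HL26] study connectivity when each vertex sends one message to a referee.

### 1.4 Technical Overview

**Upper bound.** Let $\sigma$ indicate a union of components. Inside any rectangle of the adjacency matrix, the edges in those components can be counted by rows or by columns. Equating the two counts gives a linear equation in $\sigma$. Versions of this identity appear in [KPS26, PT26], where they show that an undetected cut must be large.

We use the identity to bound a dimension. With $\widetilde O(n^{3/2})$ counters we obtain more than $n$ equations. The graph controls their coefficients, but it has too few degrees of freedom to create a kernel of dimension above $O(\sqrt n)$. A second pass evaluates the Laplacian on this kernel. With more passes, we first shrink the set of columns that matter.

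**Lower bounds.** An adversary must keep many empty cuts consistent with its answers, so it must satisfy all such equations exactly. We show that a sketch of $nt$ bits effectively imposes only $\widetilde O(t^2)$ of them. Its other constraints can be met using edges that cross no relevant cut. When $t^2\ll n$, many cuts survive the first pass, and the second pass cannot test them all.

For more passes, the adversary keeps many vertices free to join almost any of $k$ clusters. Each pass divides $k$ by a polynomial in $t$, but costs only a polylogarithmic factor in the number of free vertices.

### 1.5 Open Questions

1. Is the exponent $1+1/p$ optimal for $p\ge3$? We conjecture that it is, even for the decision problem.
2. Does the lower bound of Theorem 1.1 hold for simple graphs?
3. Can the algorithms run in polynomial time?

### 1.6 Organization

Section 2 fixes the model. Sections 3 and 4 give the algorithms. Section 5 develops tools for the lower bounds, which are proved in Sections 6 and 7.

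## 2 Preliminaries

### 2.1 Problem Setting

A stream is a sequence of updates $(e,\pm1)$ with $e\in\binom V2$. Its sum is promised to be a multigraph with multiplicities at most $n^\kappa$. Its length and intermediate values are unrestricted. The upper bounds hold for every constant $\kappa$. The lower bounds hold for a sufficiently large constant depending on $p$. They apply to any deterministic automaton with at most $2^S$ states in each pass.

We identify multigraphs with nonnegative integer vectors. A vector is *bounded* if its entries have magnitude $n^{O(1)}$. *Whp* means with probability $1-n^{-\omega(1)}$, and *almost all* means a $1-o(1)$ fraction. We use Markov's inequality without comment to pass from averages to almost all cases, and we ignore immaterial rounding.

### 2.2 Standard Results

- **Transference [Ban93].** A lattice of rank $r$ whose nonzero dual vectors have length at least $\lambda$ has covering radius at most $r/(2\lambda)$ in its span.
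- **Hypercontractivity [O'D14, Chapter 9].** A polynomial $f$ of degree at most two in independent uniform signs satisfies $\Pr[|f|>s\|f\|_2]\le2e^{-\Omega(s)}$.
- **Shattering [Paj85].** A set $\Sigma\subseteq\{\pm1\}^N$ shatters at least $|\Sigma|$ sets of coordinates.
- **Spread lemma [ALWZ21, FKNP21].** Let $S\subseteq[N]$ be a random set of size at most $r$, with $\Pr[I\subseteq S]\le\delta^{|I|}$ for every $I$. For an absolute constant $K$, a uniform set of $K\delta N\log(2r)$ elements contains a possible value of $S$ with probability at least $1/2$.
- **Small bias [AGHP92].** For a prime $P$ and uniform $\alpha,\gamma\in\mathbb F_{P^e}$, the sequence $(\mathrm{Tr}(\alpha\gamma^j))_{j<N}$ has bias at most $N/P^e$. It therefore satisfies any linear system over $\mathbb F_P$ with probability at most $N/P^e$ more than a uniform sequence does.

## 3 An $\widetilde O(n^{3/2})$ Upper Bound for Two Passes

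All counters are kept modulo a prime $P=n^{O(1)}$ that exceeds $n$ and the largest possible number of edges. They take $O(\log n)$ bits however long the stream is.

### 3.1 Probes

A *probe* has $k$ disjoint vertex sets called *searchers* and a family $B$ of disjoint vertex sets called *targets*. Each of these sets lies within one component, and each searcher is equal to or disjoint from each target. Let $A_{XY}$ count the edges between a searcher $X$ and a target $Y$, with $A_{XX}=0$.

The probe also has a *speed* $f\le n$. Put $\beta=Cf\log n$ for a large constant $C$, and $\ell=2\beta\log n$. Choose *blocks* $B_1,\dots,B_\ell\subseteq B$ of size $O(|B|/\beta+\log n)$ such that any $\beta$ targets meet at least half of the blocks.

Such blocks exist. Put each target in each block with probability $3/\beta$. A fixed set of $\beta$ targets misses half of the blocks with probability at most $2^\ell e^{-3\ell/2}=o(n^{-\beta})$, and Chernoff's bound controls the sizes. The blocks can be found by exhaustive search in $\widetilde O(n)$ space.

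For each searcher $X$ we store the counts
$$d_{Xi}=\sum_{Y\in B_i}A_{XY}\qquad(i\le\ell)$$
and $2\beta$ Vandermonde checks of its row of $A$. This takes $\widetilde O(kf)$ bits.

Call $X$ *open* if at least half of its counts are positive, and *closed* otherwise. A closed row has fewer than $\beta$ nonzero entries, so the checks recover it. Greedy covering gives $O(\log n)$ blocks whose union $B'$ contains a neighbor of every open searcher. Both $B'$ and every individual block have size at most
$$|B|/(2f)+O(\log^2n).\tag{1}$$

### 3.2 A Sketch That Confines the Empty Cuts

**Lemma 3.1.** *Suppose every block has size at most $t$, and $\ell\ge t$. With $\widetilde O(\ell(t^2+k))$ further bits in the same pass, we can compute a subspace $\mathcal U$ of dimension less than $10t$ over $\mathbb F_P$. Its coordinates are the open searchers, and it contains the indicator of every union of components.*

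*Proof.* Let $h=8(t+\lceil k/t\rceil)$, and fix matrices $Z_1,\dots,Z_\ell\in\mathbb F_P^{h\times k}$. For each $i$ and each $Y\in B_i$, store $Z_iA_{\cdot Y}$. This takes at most $\ell th$ counters. After the pass, subtract the contributions of the closed rows, so that only open searchers remain. Let $R_i$ be the span of the at most $t$ resulting vectors for block $i$.

If $\sigma$ is constant on components, then $A_{XY}\sigma_X=A_{XY}\sigma_Y$. Summing over $Y\in B_i$ and applying $Z_i$ gives
$$Z_i\,(d_{Xi}\sigma_X)_X=\sum_{Y\in B_i}\sigma_Y\,Z_iA_{\cdot Y}\in R_i .$$
Define $\mathcal U=\{\sigma: Z_i(d_{Xi}\sigma_X)_X\in R_i\text{ for all }i\}$. We show that one choice of the matrices makes $\dim\mathcal U<10t$ for every graph.

Fix arbitrary values for the counts and the stored vectors. These determine the open searchers and the spaces $R_i$. Also fix a candidate subspace of dimension $10t$. Since $k\le th/8$ and $t\le\ell$, the number of choices is at most
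$$P^{k\ell+\ell th+10tk}\le P^{19\ell th/8}.$$

Now choose the matrices uniformly. Take a reduced echelon basis of the candidate subspace, and condition on the non-pivot columns of all the $Z_i$. Consider the basis vector with pivot $X$. Whenever $d_{Xi}\ne0$, its membership in $\mathcal U$ confines column $X$ of $Z_i$ to a coset of $R_i$. This has probability at most $P^{t-h}\le P^{-h/2}$.

There are $10t$ pivots, each with at least $\ell/2$ such blocks, and these events are independent. The candidate therefore lies in $\mathcal U$ with probability at most $P^{-20\ell th/8}$. A union bound proves that good matrices exist.

To store them compactly, note that each event above is a linear system in their entries. The union bound thus survives if the entries come from the small-bias generator with $e=3\ell th$. Exhaustive search finds a good seed, and later a basis of $\mathcal U$, in $O(\ell th\log n)$ bits. ∎

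### 3.3 The Complete Algorithm

Let $t=\lceil\sqrt n\rceil$. In the first pass, run a probe of speed $t$ whose searchers and targets are the single vertices. By (1), Lemma 3.1 applies.

We now know all edges at closed vertices. Output and remove the components that contain only closed vertices. Every remaining closed vertex has a known path to an open vertex, and we copy that vertex's coordinate. This extends $\mathcal U$ to a space $\mathcal U^+$ of dimension less than $10t$ that contains the indicator of every union of remaining components.

In the second pass, store $\mathsf Lb$ for each vector $b$ in a basis of $\mathcal U^+$, where $\mathsf L$ is the Laplacian. For each $0/1$ vector $\sigma\in\mathcal U^+$ we can then compute $\sigma^T\mathsf L\sigma$. This is the size of the corresponding cut, which is less than $P$. Two remaining vertices are connected exactly when no such empty cut separates them.

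Both passes use $\widetilde O(n^{3/2})$ bits, which proves the upper bound in Theorem 1.1. ∎

## 4 An $\widetilde O(n^{1+1/p})$ Upper Bound

We prove Theorem 1.2 for $p\ge3$. We may assume $n^{1/p}\ge\log^3n$, since otherwise we can use fewer passes. Put $t=\lceil n^{1/p}\rceil$, so that $n\le t^p=O(n)$.

### 4.1 Shrinking the Targets

We maintain a partition of the vertices into *pieces* known to be connected. Searches are grouped into *cohorts*, numbered by the pass in which they start. The searchers and targets of a cohort stay fixed as vertex sets when pieces merge. After each probe, the cohort's target family $B$ is replaced by $B'$.

Pass 1 probes cohort 1, whose searchers and targets are the single vertices, at speed $t$. We merge along the recovered edges and output every piece with no open searcher. Each other piece keeps one open searcher.

Call a piece *original* while it holds an open searcher of cohort 1. A piece holding no searcher will be marked either *fresh* or *idle*. In pass $i=2,\dots,p-1$ we do the following.

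1. The fresh pieces become the searchers of cohort $i$. Its speed is $t^{i-1}$, and its targets are all non-original pieces. Cohort 2 is therefore empty.
2. We probe every cohort.
3. A searcher that closes at its first probe is merged with all its neighboring targets. A searcher that closes later is *late*. It has a neighboring target by the choice of $B'$, and we merge its piece with the piece containing one such target.
4. A resulting piece with open searchers keeps one of them. Any other piece is fresh if it contains a searcher that closed late in this pass, and idle otherwise.

**Claim 4.1.**

1. *Non-original pieces stay non-original, and there are at most $t^{p-1}$ of them.*
2. *For $j<i\le p$, cohort $j$ has at most $t^{p-i+1}$ targets after pass $i-1$.*
3. *At most $pt^{p-i+1}$ pieces are fresh after pass $i$.*
4. *No edge joins two distinct idle pieces.*

*Proof.* Direct each merge away from the piece whose searcher closed. Inductively, arcs from non-original pieces end in non-original pieces. An original piece has at most one outgoing arc, and none if its searcher stays open. Hence everything merged with a still-open original piece has a directed path to it, and is itself original.

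Thus each non-original piece contains a target reached by a late searcher of cohort 1. By (1), that cohort has at most $t^{p-1}$ targets after pass 1. This proves item 1.

For item 2, cohort 1 starts with at most $t^p$ targets and has speed $t$. Cohort $j\ge3$ starts with at most $t^{p-1}$ targets and has speed $t^{j-1}$. Apply (1) repeatedly, noting that its additive term is at most $t/2$.

Item 3 follows because each fresh piece contains a target used in pass $i$ by a cohort $j<i$.

Finally, an idle piece is a union of searchers from cohorts $j\ge3$ that closed at their first probe. Suppose an edge joins two such searchers $X$ and $Y$, with $X$ probed no earlier than $Y$. When $X$ was probed, the endpoint in $Y$ lay in a non-original piece. The two endpoints were therefore merged, which proves item 4. ∎

### 4.2 The Last Two Passes

*Proof of Theorem 1.2.* Cohort $j\ge3$ has $k\le pt^{p-j+2}$ searchers and speed $f=t^{j-1}$. Every cohort thus has $kf\le pt^{p+1}$. Since $p\le\log n$, all probes fit in $\widetilde O(nt)$ bits.

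In pass $p-1$, the calculation for item 2 shows that all blocks have size at most $t$. Apply Lemma 3.1 to each cohort in that pass. The cost per cohort is $\widetilde O(f(t^2+k))=\widetilde O(nt)$.

Extend each coordinate from a retained searcher to its whole piece. We obtain a space $\mathcal U^+$ of dimension at most $10pt$ such that every union of remaining components has its indicator in
$$\mathcal U^++\operatorname{span}\{\mathbf 1_Z: Z\text{ is fresh or idle}\}.$$

In pass $p$, store $\mathsf Lb$ for a basis of $\mathcal U^+$. For fresh or idle pieces $Z,Z'$, also store $\mathbf 1_Z^T\mathsf L\mathbf 1_{Z'}$ whenever $Z=Z'$ or $Z$ is fresh. By Claim 4.1 there are $O(pt^2\cdot t^{p-1})$ such pairs, and distinct idle pieces contribute zero. We thus know the Laplacian form on the whole displayed space, and we finish as in Section 3.3. ∎

*Proof of Corollary 1.3.* Message $i$ contains the result of pass $i-1$ and the pass-$i$ sketch of the sender's graph. The receiver sketches their own graph and takes the difference, which is the result of pass $i$. ∎

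## 5 Relations of Linear Sketches

### 5.1 From Algorithms to Subgroups

Consider a game that starts with $L_0=\mathbb Z^{\binom V2}$ and $a_0=0$. In round $i$, a questioner names a subgroup $L_i\le L_{i-1}$ of index at most $2^S$. The adversary replies with a vector $a_i\equiv a_{i-1}\pmod{L_{i-1}}$. The questioner wins if all legal graphs in $a_p+L_p$ have the same correct output.

**Lemma 5.1.** *A correct $p$-pass algorithm with $S$ bits gives the questioner a winning strategy.*

*Proof.* After round $i$ we maintain streams $\alpha,\omega$ and a monoid $\mathcal M$ of streams with three properties:

- The sums of the members of $\mathcal M$ form $L_i$.
- The sum of $\alpha\omega$ lies in $a_i+L_i$.
- Each of the first $i$ passes ends in the same state on all inputs $\alpha w\omega$ with $w\in\mathcal M$.

Initially $\mathcal M$ consists of all streams.

Let $\mathcal M$ act on the states of pass $i+1$. Choose $z\in\mathcal M$ with the smallest image $X$. Appending a stream cannot enlarge the image, so we may take $z$ to have sum zero. By minimality, every member of $\mathcal N=\mathcal Mz\cup\{\text{empty stream}\}$ permutes $X$.

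Each $w\in\mathcal N$ has an inverse on $X$ with the opposite sum. Indeed, take $w'\in\mathcal N$ with the opposite sum and use $w'(ww')^{j-1}$, where $j$ is the order of $ww'$ on $X$.

Let $o\in X$ be the state reached after $\alpha z$, and let $\mathcal M'$ be its stabilizer in $\mathcal N$. The sums of $\mathcal M'$ form a subgroup $L_{i+1}$. Two members of $\mathcal N$ that send $o$ to the same state have congruent sums, so the index is at most $|X|\le2^S$.

After the adversary replies, replace $\alpha$ by $\alpha z$ and $\mathcal M$ by $\mathcal M'$. Prepend to $\omega$ a member of the old monoid that moves the sum into the chosen coset. This restores the three properties. ∎

### 5.2 Short Relations and Relations with Prescribed Signs

A *sketch of size $d$* on a set $F$ is a homomorphism from $\mathbb Z^F$ to a group of order at most $2^d$. Its *relations* are the vectors in its kernel. We always have $|F|\le n^2$. On bounded vectors, a bounded linear map into $\mathbb Z^s$ can be treated as a sketch of size $O(s\log n)$, by reducing modulo a large power of $n$.

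Put $M_1=n^6$ and $M=M_1^2$. Call $e\in F$ *spanned* if some relation $y$ has $y_e=M_1$ and $\|y\|_2\le2M_1$.

**Lemma 5.2.** *For a sketch of size $d$, all but $d$ elements are congruent to a $\{0,\pm1\}$-combination of the others. All but $3d$ elements $e$ are spanned by a relation within $\ell_1$ distance $n^4$ of $M_1\Pi\mathbf 1_e/\Pi_{ee}$, where $\Pi$ is a fixed orthogonal projection and $\Pi_{ee}\ge1/2$.*

*Proof.* Let $F_0$ be a maximal set supporting no nonzero $\{0,\pm1\}$ relation. Its subset sums are distinct, so $|F_0|\le d$. Each $e\notin F_0$ has a $\{0,\pm1\}$ relation $r_e$ supported on $F_0+e$ with coefficient 1 at $e$.

Let $\Pi$ project onto the real span of these relations. This span has codimension at most $d$, so at most $2d$ diagonal entries of $\Pi$ are below $1/2$. For any other $e\notin F_0$, expand $M_1\Pi\mathbf 1_e/\Pi_{ee}$ in the $r_f$ and round the coefficients. The coefficient of $r_e$ is already $M_1$, and the vector had norm at most $\sqrt2M_1$ before rounding. ∎

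**Lemma 5.3.** *For a sketch of size $d$ on a set $F$ of vertex pairs, there is $F'\subseteq F$ with $|F\setminus F'|\le2d\log^4n$ and the following property. Let the signs $\varepsilon_e$ be independent and uniform, or let $\varepsilon_{uv}=-\sigma_u\sigma_v$ for independent uniform vertex signs. Whp some relation $y$ supported on $F'$ has $1\le\varepsilon_ey_e\le6n^2$ for all $e\in F'$.*

*Proof.* Put $\delta=\log^{-4}n$. Choose $F'\subseteq F$ and a lattice $K$ of relations supported on $F'$ to minimize
$$\det(K)\cdot2^{|F'|-\operatorname{rank}K}\cdot e^{\delta|F\setminus F'|/2}.$$
The full kernel gives a value of at most $2^d$, and integer lattices have determinant at least 1. Hence $|F\setminus F'|\le2d/\delta$.

For a primitive dual vector $w$, we have $\det(K\cap w^\perp)=\|w\|\det K$. Minimality forces $\|w\|\ge1/2$, so by transference $K$ has covering radius at most $n^2$.

Let $\Pi$ project onto the span of $K$. Then $\Pi\mathbf 1_e$ is a dual vector of squared length $\Pi_{ee}$. Suppose $\Pi_{ee}<1-\delta$ for some $e\in F'$. Remove $e$ and keep the relations that vanish there. This multiplies the objective by at most $\sqrt{1-\delta}\,e^{\delta/2}<1$, or by $e^{\delta/2}/2<1$ if $\Pi_{ee}=0$. Thus $\Pi_{ee}\ge1-\delta$ throughout $F'$.

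The polynomial $\sum_{f\ne e}\Pi_{ef}\varepsilon_f$ has second moment $\Pi_{ee}(1-\Pi_{ee})\le\delta$. By hypercontractivity, whp $\varepsilon_e(\Pi\varepsilon)_e\in[1/2,5/4]$ for every $e\in F'$. Take $y\in K$ nearest to $4n^2\Pi\varepsilon$. ∎

### 5.3 Localizing a Sketch

The next lemma says that a small random block sees only a small sketch, provided a sparse *background* $\mathcal B$ may change freely.

**Lemma 5.4.** *Let $\phi$ be a sketch of size $m$ on $U\times C$. Choose uniformly random disjoint sets $U_0,A\subseteq U$ of prescribed sizes, and independently $C_0,Q\subseteq C$ in the same way. Put each cell of $U_0\times C_0$ in $\mathcal B$ independently with probability $\theta$. Suppose*
$$\theta|U_0||C_0|\ge m\log n,\qquad \theta\,(|A||C|+|U||Q|)\le|A||Q|/\log^7n .$$
*With probability $1-o(1)$, the following hold.*

1. *There is a sketch $\psi$ of size $O(|A||Q|/\log^5n)$ on almost all of $A\times Q$ with this property. For each $\psi$-relation $\lambda$ with $\|\lambda\|_\infty\le2M_1$, some bounded $\phi$-relation equals $M_1\lambda$ outside $\mathcal B$.*
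2. *For almost all $e\in A\times Q$, some $\phi$-relation supported on $\mathcal B\cup(A\times Q)$ has coefficient $M$ at $e$ and Euclidean norm at most $M\log n$.*

*Proof.* Extend $\mathcal B$ to a sample $\mathcal B^+$ of $(U_0\cup A)\times(C_0\cup Q)$ at the same rate. By Lemma 5.2, at most $3m$ members of $\mathcal B^+$ are unspanned in $\mathcal B^+$. Taking expectations over the sample,
$$\theta\sum_e\Pr[e\text{ is unspanned in }\mathcal B^++e]\le3m .$$
Given the large rectangle and $\mathcal B^+$, a random cell of $A\times Q$ is uniform in that rectangle. So with probability $1-o(1)$, almost all cells $f\in A\times Q$ are spanned in $\mathcal B^++f$. Let $F$ be the set of these cells, and let the columns $y_f$ of a matrix $Y$ be their relations.

With probability $1-o(1)$, the set $\mathcal X=\mathcal B^+\setminus\mathcal B$ has at most $|A||Q|/\log^6n$ cells. Define
$$\psi(\lambda)=\sum_f\lambda_f\,(y_f-M_1\mathbf 1_f)\big|_{\mathcal X}.$$
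If $\psi(\lambda)=0$, then $Y\lambda$ is the relation required in item 1.

For item 2, apply Lemma 5.2 to $\psi$, obtaining $\Pi$ and relations $\lambda_e$. We have $\sum_e\|Y\Pi\mathbf 1_e\|^2\le\|Y\|_F^2\le4M_1^2|F|$. Hence almost all $e$ satisfy $\|Y\Pi\mathbf 1_e\|\le\frac14M_1\log n$. For these, $\|Y\lambda_e\|\le\frac12M\log n+2M_1n^4\le M\log n$. ∎

## 6 An $\widetilde\Omega(n^{3/2})$ Lower Bound for Two Passes

Let $t=\sqrt n/\log^{12}n$ and $S=nt$. The main step is to show that the first pass leaves many cuts possible.

**Lemma 6.1.** *For every subgroup $L_1$ of index at most $2^S$ there are disjoint sets $X,Y$ of $\Omega(n)$ vertices each, a set $F$ containing almost all of $X\times Y$, and a family $\Sigma\subseteq\{\pm1\}^{X\cup Y}$ of density $2^{-o(n)}$, with the following property. There are bounded multigraphs $G_\sigma$ for $\sigma\in\Sigma$, all congruent modulo $L_1$. Each $G_\sigma$ has two components, which split $X\cup Y$ according to $\sigma$. It contains every pair $uv\in F$ with $\sigma_u=\sigma_v$, and its components stay connected without these pairs.*

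### 6.1 Proof of Theorem 1.1

The adversary answers the first round with the common coset of the graphs $6n^2G_\sigma$.

Only a $2^{-\Omega(n)}$ fraction of the subsets of $X\cup Y$ contain less than a third of $X$ or less than a third of $Y$. So $\Sigma$ shatters a set containing at least a third of each. This set spans $\Omega(n^2)$ pairs of $F$.

Apply Lemma 5.3 to these pairs and to $L_2$, which has index at most $2^{2S}$ in $L_0$. We obtain signs on the shattered set and a vector $y\in L_2$ with $\|y\|_\infty\le6n^2$ that is nonnegative and nonzero across the cut. Extend the signs to some $\sigma\in\Sigma$.

Then $6n^2G_\sigma$ is disconnected, while $6n^2G_\sigma+y$ is a connected multigraph. They are congruent modulo $L_2$, so the adversary wins. By Lemma 5.1, $S$ bits do not suffice. ∎

### 6.2 Proof of Lemma 6.1

Split $V$ evenly into rows and columns, and consider relations modulo $L_1$. Put $q=t\log^9n$. Apply Lemma 5.4 with $|U_0|=|C_0|=n/4$, $|A|=|Q|=q$ and $\theta=16t\log n/n$. Fix $U_0,C_0,\mathcal B$ so that item 1 holds for almost all $q\times q$ blocks of the remaining rows and columns. Lemma 5.3, applied to $\psi$, then gives the following statement.

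> $(*)$ Let $E$ contain almost all remaining cells. Choose a random block and independent signs on its cells. With probability $1-o(1)$, some bounded relation is supported on $\mathcal B$ and the block's cells in $E$, is nonzero on almost all of the block, and has the prescribed sign at each nonzero cell of the block.

**Live cells.** Give the vertices of a block independent uniform sides $\pm$. A bounded relation supported on the block and $\mathcal B$ is *$u$-balancing* if its coefficient on each cell $uw$ is zero or has the sign of $w$'s side.

Call a cell $uw$ *live* if a random block containing it has, with probability at least $1/2$, a $u$-balancing relation that is nonzero at $uw$, and the same holds with $u$ and $w$ exchanged. By $(*)$, almost all cells are live. Since relations can be negated, conditioning on the side of $w$ does not change the probability for $u$.

**Pools.** Choose independent random $(q-1)\times(q-1)$ blocks $P^+,P^-,P_1,\dots,P_J$, with $J=\log^2n$. These *pools* have $O(\sqrt n/\log n)$ vertices in total, so they are disjoint with probability $1-o(1)$. Put $P^\pm$ on side $\pm$, and give the other pool vertices random sides. Call the vertices outside $U_0$, $C_0$ and the pools *main*.

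With probability $1-o(1)$, three statements hold.

1. Almost all main cells $uv$ have, for each side $s$, a bounded relation $r^s_{uv}$ that is positive at $uv$ and supported on $\mathcal B$ and the live cells of $P^s+u+v$. This follows from $(*)$.
2. For every main $u$ and every live cell $uw$ with $w\in P^+\cup P^-$, some block $P_j+u+w$ has a $u$-balancing relation that is nonzero at $uw$. Indeed, each $j$ succeeds independently with probability at least $1/3$.
3. Almost all main vertices have live cells into both $P^+$ and $P^-$.

Fix such an outcome. Let $X,Y$ be the main rows and columns satisfying statement 3, and let $F\subseteq X\times Y$ be the cells satisfying statement 1. Put all other non-pool vertices on side $+$. Call the set of pool-to-pool cells the *corner*. It has $O(n/\log^2n)$ cells.

**The graphs.** For $u\in X\cup Y$, add up the balancing relations from statement 2. Outside the corner and $\mathcal B$, the sum has the form $y_u^+-y_u^-$. Here $y_u^s\ge0$ joins $u$ to pool vertices on side $s$, and it is positive on every live cell from $u$ to $P^s$.

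Let $\tilde r^s_{uv}$ be $r^s_{uv}$ with its corner and background entries deleted. For $\sigma\in\{\pm1\}^{X\cup Y}$, put
$$H_\sigma=N\sum_uy_u^{\sigma_u}+\sum_{uv\in F:\ \sigma_u=\sigma_v}\tilde r^{\,\sigma_u}_{uv}.$$
For a large enough polynomial $N$, this is a multigraph with no edge between the sides. By construction,
$$H_\sigma\equiv N\sum_uy_u^++z_\sigma\pmod{L_1},$$
where $z_\sigma$ is bounded and supported on the corner and $\mathcal B$.

The corner part of $z_\sigma$ takes $2^{O(n/\log n)}$ values. Let $\Sigma$ be a largest family on which it is constant. Set
$$G_\sigma=H_\sigma-z_\sigma|_{\mathcal B}+N'\mathbf 1_{\mathcal B}+T^++T^-,$$
where $N'$ is a large polynomial and $T^s$ is a fixed spanning tree on the side-$s$ vertices outside $X\cup Y$. The background lies within side $+$, so these graphs have all the stated properties. ∎

## 7 A General Lower Bound

We prove Theorem 1.4. The case $p=1$ follows from Theorem 1.1, so fix $p\ge2$. Put $T=\lfloor n^{1/(20p)}\rfloor$ and suppose $S\le n\sqrt T$. Set
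$$m=pS,\qquad J=\log^3n,\qquad\beta=\log^{-4}n,\qquad N_0=\lceil T^5/2\rceil,\qquad\Lambda=nMN_0 .$$
Hidden constants in this section may depend on $p$.

### 7.1 Boards and the Proof of Theorem 1.4

**Definition 7.1.** A *board* for a coset $a+L$ consists of the following.

- A set $U\subseteq V$ of at least $n/\operatorname{polylog}n$ *rows*, and a family $C$ of $k$ *columns*, which are disjoint subsets of $V\setminus U$.
- For each row $u$, a set $E_u$ of *options* containing almost all columns.
- For each option $v\in E_u$, a *gadget* $g_{uv}$, which is a nonzero bounded multigraph whose edges join $u$ to the set $v$.
- For each option, a bounded *tag* $h_{uv}\in\mathbb Z^s$, where $s=O(n/T)$. For an assignment $\pi\in\prod_uE_u$, write $h(\pi)=\sum_uh_{u\pi_u}$.
- For each $b\in\mathbb Z^s$, a coloring $\chi_b:V\setminus U\to C\cup\{0\}$ that gives the vertices of column $v$ the color $v$.

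We require that a uniform assignment $\pi$ whp has a *completion*. This is a bounded multigraph $H$ on $V\setminus U$, with all edges monochromatic under $\chi_{h(\pi)}$, such that $H+\sum_ug_{u\pi_u}\equiv a\pmod L$.

**Lemma 7.2 (Round elimination).** *Suppose $a+L$ has a board with $k\ge T^{20}$ columns, and $L'\le L$ has index at most $2^m$ in $L_0$. Then for some $a'\equiv\Lambda a\pmod L$, the coset $a'+L'$ has a board with at least $k/T^{19}$ columns.*

To use a board, we add up $\Lambda$ completed assignments, so that a row can be spread over several columns. Write $g(x)=\sum x_{uv}g_{uv}$.

Fix $1\le k'\le k/T$. A *planting* first gives each column $v$ an independent *label* $\rho(v)$. The label is $0$ with probability $1/2$ and is otherwise uniform in $[k']$. The planting then runs at most three stages.

In each stage, some rows that have not yet been activated are declared eligible. Each is activated independently with probability $\beta$. An activated row $u$ independently draws a nonnegative integer vector $x_u$ with sum $\Lambda$, supported on options of a single label, such that
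$$\mathbb E\,x_{uv}\le\Lambda/(4\beta k)\quad\text{for every }v.\tag{2}$$
Eligibility and these distributions may depend on $\rho$, on auxiliary randomness and on earlier stages.

**Lemma 7.3 (Planting).** *For every board and every such $k'$, there is a set $U'$ of $\Omega(|U|)$ rows, with sets $E'_u\subseteq E_u$ containing almost all columns, for which the following holds. For any planting that uses only these rows and options, whp there is a bounded multigraph $H$ with*
$$H+g(x)\equiv\Lambda a\pmod L .$$
*It has no edges at activated rows. Its edges are monochromatic under a labeling of the other vertices that extends $\rho$.*

*Proof of Theorem 1.4.* The group $L_0$ has a trivial board: $n/2$ rows, $n/2$ singleton columns, single edges as gadgets, and zero tags. Apply Lemma 7.2 in each of the first $p-1$ rounds. If the board after round $i$ is for $a+L_i$, the adversary answers $\Lambda^{p-i}a$. These answers are consistent, and there are always at least $T^{20}$ columns.

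In the last round, plant with $k'=1$. Each activated row picks a uniform label in $\{0,1\}$ and spreads its weight evenly over its options with that label. Whp this satisfies (2), and each cell used gets weight at least $6n^2$.

The activated rows have $nk/\operatorname{polylog}n\gg m\log^4n$ options in total, and this set of cells is independent of the labels. Apply Lemma 5.3 to the sketch $y\mapsto g(y)\bmod L_p$ on these cells. With positive probability there is a relation $y$ such that $x+y\ge0$ and $y$ is positive on some cell whose two labels differ.

The multigraphs $H+g(x)$ and $H+g(x+y)$ agree with all earlier answers and are congruent modulo $L_p$. Only the second has an edge between the two labels. Their components differ, so the adversary wins. ∎

### 7.2 Resampling While Preserving a Sum

A random vector $Z$ *hides $d$ with factor $\gamma$* if $\Pr[Z\in A]\le\gamma\Pr[Z\pm d\in A]+n^{-\omega(1)}$ for every set $A$ and both signs. Hiding is preserved by mixtures, and factors multiply when hidden vectors are added. Write $\Delta(Z,d)$ for the total variation distance between the laws of $Z$ and $Z+d$.

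**Lemma 7.4.**

1. *If $Z$ is a sum of independent vectors $Z_j$, at least $\log^2n$ of which have $\Delta(Z_j,d)\le1/2$, then $Z$ hides $d$ with factor $1.4$.*
2. *Let $X_1,\dots,X_N\in\mathbb Z^s$ be independent and bounded, with $N\le n$, and let $X'_i$ be independent copies. The average over $i$ of $\mathbb E\,\Delta(\sum_{j\ne i}X_j,\ X_i-X_i')$ is $O(\sqrt{s\log n/N})$.*
3. *Consider at most $n$ rows, each with at most $n$ tagged options. Let $\pi,\tilde\pi$ be uniform assignments, let $R$ contain each row independently with probability $1/3$, and let $Z=z(\omega)$. Suppose $\pi,\tilde\pi,R,\omega$ are independent, and $Z$ hides with factor 2 every difference of two tags in the same row. Then one can sample $(\pi',\omega')$, distributed as $(\pi,\omega)$, such that $h(\pi')+z(\omega')=h(\pi)+z(\omega)$ and whp $\pi'=\tilde\pi$ on $R$.*

*Proof.* For item 1 we use the classical extraction of a Bernoulli part. If $\mu$ is the law of such a $Z_j$, the measure
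$$\tfrac12\sum_z\min\{\mu(z),\mu(z+d)\}\,(\delta_z+\delta_{z+d})$$
is at most $\mu$ and has mass at least $1/2$. So with probability at least $1/2$, we may generate $Z_j$ as $z+\xi d$ with a fair bit $\xi$. Condition on everything except these bits. Whp $Z$ is then a constant plus $d\cdot\mathrm{Bin}(K,1/2)$, with $K\ge\frac14\log^2n$. Consecutive binomial probabilities are within a factor $1.4$ outside an event of probability $e^{-\Omega(K)}$.

For item 2, independence gives $\sum_iI(X_i;\sum_jX_j)\le H(\sum_jX_j)=O(s\log n)$. Apply Pinsker's inequality and the triangle inequality.

For item 3, keep $b=h(\pi)+Z$ fixed. Resample each coordinate of $\pi$ in turn from its conditional law $\mu$ given $b$ and the other coordinates. Finally resample $\omega$ given $b$ and the new assignment. This preserves the joint law.

Hiding implies that whp $\mu(v)\ge\mu(v_0)/3$ for every option $v$, where $v_0$ is the current value. Given $\mu$, the value $v_0$ maximizes $\mu$ with probability at least $1/n$. So whp $\mu$ is pointwise at least one third of the uniform law. In that case we can implement the step by using $\tilde\pi_u$ if $u\in R$, and the normalized remainder of $\mu$ otherwise. ∎

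### 7.3 Proof of Lemma 7.3

**Step 1: hiding differences within a label.** Choose a random half $W$ of the rows. Split $W$ randomly into equal parts $W_1,\dots,W_J$, and split $C$ randomly into equal parts $X_1,\dots,X_J$. Draw $\rho$ and a uniform assignment $\pi$.

Consider a row $u\notin W$ and two of its options $v,v'\notin X_j$. Put $X^+=X_j+v+v'$. For each $w\in W_j$, reveal $\pi_w$ if it lies outside $X^+$. Otherwise reveal only that fact and its label. Let $Z_j$ have the resulting conditional law of $\sum_{w\in W_j}h_{w\pi_w}$. Let $\mathcal E_j$ be the event that $\Delta(Z_j,h_{uv}-h_{uv'})\le1/2$. Given the two splits and the labels of $v,v'$, these events are independent.

If $u,v,v'$ are random, they are uniform within the uniformly random sets $W_j+u$ and $X^+$. Apply Lemma 7.4(2) to the rows of $W_j+u$, revealing the same information for each. Row $u$ and its copy take a given pair of options in $X^+$ with label $\lambda$ with probability at least $1/(k|\rho^{-1}(\lambda)|)$.

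Let $p_\lambda$ be the probability of label $\lambda$. A given pair gets this label with probability $p_\lambda^2$, and whp $|\rho^{-1}(\lambda)|\le2kp_\lambda$. There are $\Theta(k^2/J^2)$ pairs in $X^+$, so
$$\mathbb E\sum_\lambda p_\lambda\Pr[\neg\mathcal E_j\mid\rho(v)=\rho(v')=\lambda]=\widetilde O(T^{-1/2})=o(1).$$

Call $v,v'$ *partners for $u$* if, for at least half of the $j$, this conditional failure probability is at most $1/2$ for every $\lambda$. Since $p_0=1/2$ and the other labels are symmetric, we can fix the splits so that almost all triples are partners. Let $E'_u$ consist of the options with at least $2k/3$ partners. Almost all rows outside $W$ have almost all columns in $E'_u$. Call these rows *good*.

Any two members of $E'_u$ have at least $k/3$ common partners, and whp these include every label. Let $Z$ be the total tag of $W$, conditioned on $\rho$ and the labels of these rows. Apply Lemma 7.4(1) along a common partner. Whp $Z$ hides, with factor $1.4^2<2$, every difference $h_{uv}-h_{uv'}$ with $v,v'\in E'_u$ of equal label.

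**Step 2: prescribing one assignment.** Condition also on the labels of all $\pi_u$, and on which good rows have $\pi_u\in E'_u$. Apply Lemma 7.4(3) to those good rows, each restricted to the members of $E'_u$ with its label. The rows in $W$ supply $Z$, and all other rows stay fixed. Let $U'$ be the resulting set $R$.

We obtain an assignment $\pi'$ with the same row labels and total tag as $\pi$. Whp it agrees with $\tilde\pi$ on $U'$. It is unconditionally uniform, so whp it has a completion.

Fix $U'$, of size $\Omega(|U|)$, so that both statements still hold whp. Given $U'$ and $\rho$, the restriction of $\tilde\pi$ to $U'$ is uniform on $\prod_{u\in U'}E'_u$.

**Step 3: adding $\Lambda$ assignments.** Represent each planted vector $x_u$ as a list of $\Lambda$ options in random order. Maintain a distribution $\mu_u$ for each row of $U'$, initially uniform on $E'_u$. Whenever $u$ is eligible but not activated, replace $\mu_u$ by
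$$\frac{\mu_u-\beta\,\mathbb Ex_u/\Lambda}{1-\beta}.$$
By (2), this stays nonnegative for three stages. At the end, give each row that was never activated a constant list drawn from $\mu_u$. Backward induction on the stages shows that, given $\rho$, the $j$th entries of the lists are independent and uniform for each fixed $j$.

Sample one $\pi$ conditioned on $U'$, $\rho$ and the labels of the lists. Run Step 2 once for each $j\le\Lambda$, using the $j$th entries as $\tilde\pi$ on $U'$. Each run has the distribution analyzed there, so whp all runs succeed.

All $\Lambda$ assignments have the same total tag, so their completions respect the same coloring $\chi$. They also give each row the same label. Their sum is congruent to $\Lambda a$. It is monochromatic under these row labels together with $\rho\circ\chi$, where $\rho(0)=0$. Removing $g(x)$ from the sum gives $H$. ∎

### 7.4 Equal Sums on Random Sets

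Put $r=T^{13}$. Since $p\ge2$, we have $r^{5/2}\le n$.

**Lemma 7.5.** *Consider $N\ge r\log^2n$ items. Item $j$ has a bounded vector $d_j\in\mathbb Z^{O(T^2)}$ and a real vector $\ell_j$ of norm at most 1. There are $d^*,\ell^*$ such that, with probability $1-o(1)$, a uniform set of $r\log^2n$ items supports nonnegative integers $w_j\le3n/r$ with*
$$\sum w_j=n,\qquad\sum w_jd_j=d^*,\qquad\Big\|\sum w_j\ell_j-\ell^*\Big\|_2=O(n/\sqrt r).$$

*Proof.* Append a coordinate 1 to each $d_j$, and regard these vectors as a sketch of size $D=O(T^2\log n)$. Let $\bar\ell$ be the mean of the $\ell_j$.

Split a random $r$-set $S$ into $2D+4$ equal parts. By Lemma 5.2 and symmetry, a random $d_{j_0}$ is a $\{0,\pm1\}$-combination of any given part with probability $1-o(1)$. Also $\mathbb E\|\sum_{j\in S}(\ell_j-\bar\ell)\|^2\le r$. So we can fix $j_0$ such that at least half of all $r$-sets $S$ have two properties:

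- $\|\sum_{j\in S}(\ell_j-\bar\ell)\|\le2\sqrt r$;
- $S$ contains $D+2$ disjoint $\{0,\pm1\}$ representations of $d_{j_0}$.

Among these sets, take a family of density at least $2^{-D-1}$ with a common value of $\sum_Sd_j$. Let $I$ be a maximal set contained in at least a $(2r/N)^{|I|}$ fraction of the family. That fraction is at most $2^{D+1}(r/N)^{|I|}$, so $|I|\le D+1$.

By maximality, the sets $S'=S\setminus I$ with $S\supseteq I$ satisfy the spread lemma with $\delta=2r/N$. Repeating it $\Omega(\log n)$ times, our random set contains some $S'$ with probability $1-o(1)$.

One representation $y$ of $d_{j_0}$ survives inside $S'$, and its coefficients sum to 1. With $r'=r-|I|$, take
$$w=\lfloor n/r'\rfloor\mathbf 1_{S'}+(n\bmod r')\,y .$$
Then $\sum w_jd_j$ does not depend on $S'$. The other requirements hold with $\ell^*=n\bar\ell$, since $D=o(\sqrt r)$ and $r^{5/2}\le n$. ∎

### 7.5 Proof of Lemma 7.2

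Put $c=r\log^3n$ and $k'=\lfloor k/(2cT^5)\rfloor\ge k/T^{19}$. Restrict to the rows $U'$ and options $E'_u$ given by Lemma 7.3, and set $g_{uv}=0$ on non-options. We use relations of the sketch $x\mapsto g(x)\bmod L'$ on $U'\times C$. These may be assumed to vanish on non-options.

Generate $\rho$ as follows. Each column independently joins a set $Q$ with probability $T^2/k$, or a set $C_0$ with probability $1/2-T^2/k$. These columns get label 0. Every other column joins a uniform one of $ck'$ *groups* $C_j$. Finally, divide the groups at random among the labels in $[k']$, with $c$ groups per label. Whp every group has $(1+o(1))T^5$ columns, and every row has at least half of $C_0$ and of each group as options.

**Step 1: absorbing cells.** In the first stage all rows are eligible, and an activated row takes one of these roles.

- With probability $1/2$ it joins $U_0$. It puts each of its cells in $C_0$ into $\mathcal B$ with probability $T/k$, and spreads its weight evenly over those that are options.
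- For each $j$, with probability $T^2/k$ it joins $A_j$ and spreads its weight evenly over its options in $C_j$.
- Otherwise, or if it has no suitable option, it puts all its weight on a uniform option.

This satisfies (2). Call the cells of $\mathcal B\cup\bigcup_j(A_j\times C_j)$ *absorbing*. Whp every absorbing option has weight at least $\Lambda T^{-5}/2$, and $|A_j|=\Theta(\beta|U'|T^2/k)$. The *corner* $\bigcup_jA_j\times Q$ then has $O(n/T)$ cells.

Condition on the sizes of all these sets. Pick a random row $u$ that was not activated and a random grouped column $v\in C_j$. The block $(A_j+u)\times(Q+v)$ satisfies the hypotheses of Lemma 5.4 with $\theta=T/k$, and $uv$ is a uniform cell in it. So with probability $1-o(1)$, almost all such options $uv$ have a relation
$$M\mathbf 1_{uv}+d_{uv}+z_{uv}+\ell_{uv}$$
of norm at most $M\log n$. Here $d_{uv}$ is supported on $\{u\}\times Q$, the vector $z_{uv}$ on the corner, and $\ell_{uv}$ on absorbing cells.

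**Step 2: new gadgets.** For almost all rows $u$, almost all groups contain $N_0$ options with such a relation. In each of these groups, add exactly $N_0$ of the relations.

Treat the sums as the items of Lemma 7.5, scaling their absorbing parts by $1/(MN_0\log n)$. They are independent of the division of groups among labels. Hence, with probability $1-o(1)$, almost all remaining rows $u$ have a set $D_u$ of almost all labels in $[k']$ with the following property. For each $\lambda\in D_u$ there is a bounded relation
$$y_{u\lambda}=x_{u\lambda}+d_u+z_{u\lambda}+\ell_{u\lambda},\qquad\|\ell_{u\lambda}-\ell_u^*\|_2\le\Lambda T^{-6}.\tag{3}$$

The vectors $d_u$ and $\ell_u^*$ do not depend on $\lambda$. The vector $x_{u\lambda}\ge0$ lies on the options of row $u$ with label $\lambda$. It has sum $\Lambda$ and entries at most $3\Lambda/(N_0r)$. Call these rows *regular*.

Suppose a regular row plants $x_{u\lambda}$ with $\lambda$ uniform among at least $k'/2$ labels. Its expected entries are then $O(\Lambda\log^3n/k)$, so (2) holds.

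**Step 3: new tags.** Call an absorbing cell $e$ *overloaded* if
$$\sum_{u\text{ regular}}\frac1{k'}\sum_{\lambda\in D_u}(\ell_{u\lambda}-\ell_u^*)_e^2>\Lambda^2T^{-11}.$$
By (3), there are at most $n/T$ overloaded cells. Let the new tag $h'_{u\lambda}$ consist of $z_{u\lambda}$ and the overloaded coordinates of $\ell_{u\lambda}$. It has $O(n/T)$ coordinates.

Put $\gamma=\Lambda T^{-5}/10$. Suppose some regular rows choose labels $\pi_u$ independently, each uniformly among at least $k'/2$ labels. Call $\sum_u\ell_{u\pi_u}$ their *load*. At a cell that is not overloaded, it has variance at most $2\Lambda^2T^{-11}$ and centered increments at most $2\Lambda T^{-6}$. By Bernstein's inequality, whp the load is within $\gamma$ of its mean at all such cells. All statements about loads below refer to these cells.

**Step 4: freeing the new rows.** In the second stage, regular rows are eligible. Each activated row joins a uniform one of $J$ pools and plants $x_{u\lambda}$ for a uniform $\lambda\in D_u$. Let $Z_j$ be distributed as the total new tag of pool $j$.

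For a remaining regular row $u$, put $\lambda\in D_u$ into $D'_u$ if at least three quarters of the pools satisfy
$$\mathbb E_{\lambda'\in D_u}\,\Delta(Z_j,\ h'_{u\lambda}-h'_{u\lambda'})\le1/4 .$$
A random remaining regular row is exchangeable with the members of any one pool. By Lemma 7.4(2), with probability $1-o(1)$, almost all these rows have almost all labels in $D'_u$. Any two labels in $D'_u$ have distance at most $1/2$ for half of the pools. By Lemma 7.4(1), $\sum_jZ_j$ hides the difference of their tags.

In the third stage these rows are eligible, and each activated row plants $x_{u\lambda}$ for a uniform $\lambda\in D'_u$. Let $x^0$ be the entire planted vector, and let $\pi^0$ record the labels chosen in the last two stages. Take $H$ from Lemma 7.3 and put
$$a'=H+g(x^0)\equiv\Lambda a\pmod L .$$

Apply Lemma 7.4(3) to the third-stage rows, with the pools supplying $Z$. It gives a set $R$ of $n/\operatorname{polylog}n$ rows and an independent uniform assignment $\tilde\pi$ on $R$. Whp $\tilde\pi$ extends to an assignment $\pi'$ with $h'(\pi')=h'(\pi^0)$, where $\pi'$ has the same law as $\pi^0$.

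Call the second- and third-stage rows outside $R$ *spare*. By Step 3, whp the loads of $\pi^0$, $\pi'$ and $\tilde\pi$ are each within $\gamma$ of their means. The load of $\pi'$ on the spare rows is then within $2\gamma$ of its mean. Fix the planting and $R$ so that these conclusions hold whp over the remaining randomness.

**Step 5: the new board.** Its rows are $R$. Its column $\lambda\in[k']$ is the union of the old columns with label $\lambda$. The options are $D'_u$, the gadgets are $g(x_{u\lambda})$, and the tags are $h'_{u\lambda}$.

For each tag value $b$, fix a spare assignment with total tag $h'(\pi^0)-b$ and load within $2\gamma$ of its mean, if one exists. By Step 4, one exists whp for $b=h'(\tilde\pi)$. Combine it with $\tilde\pi$ to form $\hat\pi$, and put
$$x=x^0+\sum_u\big(y_{u\hat\pi_u}-y_{u\pi_u^0}\big).$$
We have added only relations, so $H+g(x)\equiv a'\pmod{L'}$.

It remains to check that $x\ge0$. The vectors $d_u$ cancel. The total tags agree, so the corner and the overloaded cells do not change. Every other absorbing cell changes by at most $4\gamma<\Lambda T^{-5}/2$. Each row of the last two stages now carries exactly $x_{u\hat\pi_u}$. Thus $x\ge0$, and each row uses a single label.

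Removing the gadgets of $R$ from $H+g(x)$ gives a completion of $\tilde\pi$. Its coloring is the labeling from Lemma 7.3, extended by the labels of the first-stage and spare rows. This coloring depends only on $b$, as required. ∎

## References

- **[AGHP92]** N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms*, 1992.
- **[AGM12]** K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[ACK21]** S. Assadi, D. Chakrabarty, S. Khanna. Graph connectivity and single element recovery via linear and OR queries. ESA 2021. arXiv:2007.06098.
- **[AHLW16]** Y. Ai, W. Hu, Y. Li, D. Woodruff. New characterizations in turnstile streams with applications. CCC 2016.
- **[ALWZ21]** R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. *Annals of Mathematics*, 2021.
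- **[Ban93]** W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. *Mathematische Annalen*, 1993.
- **[CHHLT26]** T.-M. Cheung, Y. Hsiang, S.-E. Huang, P.-T. Lin, M.-T. Tsai. Space-optimal spanning tree algorithms in bounded-deletion streams. arXiv:2611.41602.
- **[FKNP21]** K. Frankston, J. Kahn, B. Narayanan, J. Park. Thresholds versus fractional expectation-thresholds. *Annals of Mathematics*, 2021.
- **[Gan08]** S. Ganguly. Lower bounds on frequency estimation of data streams. CSR 2008.
- **[HL26]** J. Holm, D. R. Lolck. Deterministic distributed graph connectivity sketching: beating the naive sketch. arXiv:2611.32155.
- **[KPS26]** S. Khanna, A. Putterman, M. Sudan. Deterministic connectivity sketches under edge deletions. arXiv, November 2026.
- **[LNW14]** Y. Li, H. Nguyen, D. Woodruff. Turnstile streaming algorithms might as well be linear sketches. STOC 2014.
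- **[O'D14]** R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- **[Paj85]** A. Pajor. *Sous-espaces $\ell_1^n$ des espaces de Banach*. Hermann, 1985.
- **[PT26]** M. Parter, E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857.
- **[RT26]** P. Robinson, M. M. Tan. Polynomial lower bounds for distributed graph sketching with tiny error: connectivity and spanning tree construction. arXiv:2609.05795.
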